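\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\huaB}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ad}{Ad}
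\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[An infinitesimal criterion for integrability]{An infinitesimal criterion for the integrability of relative Rota-Baxter Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine from the Lie algebra data alone which finite-dimensional relative Rota-Baxter Lie algebras are integrable. There are exactly two obstructions: a trace on the nilradical, and an integer computed from signatures of the Killing form of the semisimple quotient. The same obstructions decide the integrability of matched pairs of Lie algebras, the completeness of simply connected Poisson-Lie groups, and the completeness of post-Lie algebra structures. As byproducts, we answer a question of Jiang, Sheng and Zhu on invertible operators and prove a conjecture of Burde, Dekimpe and Monadjem on perfect Lie algebras.
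\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rota-Baxter operators of weight $1$ on a Lie algebra are an operator form of the modified Yang-Baxter equation, and they underlie the factorization method for integrable systems \cite{STS}. Their relative version $B:\h\to\g$, where $\g$ acts on $\h$ by derivations, also covers post-Lie algebras \cite{BGN} and the associated affine actions on Lie groups \cite{BDV}. Guo, Lang and Sheng \cite{GLS} defined Rota-Baxter operators on Lie groups. Jiang, Sheng and Zhu \cite{JSZ1} treated the relative case and proved that every operator on Lie algebras has a local integration.

A global integration need not exist. In \cite{JSZ}, Jiang, Sheng and Zhu showed that it exists if and only if a certain triple of groups is a double Lie group, if and only if a certain matched pair of Lie algebras is integrable, and, for the adjoint action, if and only if a factorization map is invertible. Each of these conditions is itself a global statement about Lie groups. For algebraic groups, Bai, Guo and Wang \cite{BGW} gave a criterion in terms of the coordinate ring of the group. One would like to decide the question from the structure constants and the matrix of $B$.

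This has been done for some classes of Lie algebras, in the equivalent language of complete post-Lie algebra structures. For abelian $\h$, completeness means that all right multiplications have trace zero \cite{Hel,Seg}. Der\'e and Origlia settled the $2$-step nilpotent case in \cite{DO1}. In \cite{DO2} they posed the question for arbitrary $\h$, and answered it for nilpotent $\h$: an explicit polynomial determinant must be identically $1$. For matched pairs, Majid \cite{Maj} proved integrability under a compactness assumption, and Onishchik \cite{Oni} described the factorizations of reductive groups into reductive subgroups.

In this paper, we solve the problem for all finite-dimensional $\g$ and $\h$ and all actions $\phi:\g\to\Der(\h)$. Theorem \ref{main} states that $B$ is integrable if and only if
\[
\tr\big(u\mapsto\phi(Bu)v\big)=0\quad\text{for all }v\in\fn,
\qquad\text{and}\qquad
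\nu(\fm)=\nu(\fm\cap\Delta)+\nu(\fs).
\]
Here $\fn$ is the nilradical of $\h$, and $\fs$ is the quotient of $\h$ by its radical. The operator $B$ induces a subalgebra of $\fs\oplus\fs$, whose normalizer is $\fm$. The diagonal of $\fs\oplus\fs$ is $\Delta$, and $\nu$ counts the negative squares of the ambient Killing form on a subspace. Both conditions are checked by linear algebra. Signatures cannot be avoided, because an integrable and a non-integrable operator can have isomorphic complexifications (Example \ref{exsl2}). The main step of the proof is to show that the second equality forces an open orbit in a semisimple group to be the whole group. For this we combine the strong maximum principle on the Riemannian symmetric space with a minimization argument.

Section 2 contains the proof of the criterion and its first consequences, including the answer to the question on invertible operators in \cite[Remark 2.25]{JSZ}. Section 3 applies it to matched pairs, Poisson-Lie groups and post-Lie algebras, and proves the conjecture of \cite{BDM}. Section 4 works out three examples.

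\section{The obstructions to integration}

All Lie algebras are finite-dimensional, and real unless stated otherwise. Simply connected groups are assumed connected.

\begin{defi}[\cite{BGN,GLS,JSZ1}]
Let $\phi:\g\to\Der(\h)$ be a Lie algebra homomorphism. A \emph{relative Rota-Baxter operator} is a linear map $B:\h\to\g$ with
\[
[Bu,Bv]=B\big(\phi(Bu)v-\phi(Bv)u+[u,v]\big),\quad\forall u,v\in\h,
\]
and $(\g,\h,\phi,B)$ is then a \emph{relative Rota-Baxter Lie algebra}. Let $G,H$ be the simply connected groups of $\g,\h$, and let $\Phi:G\to\Aut(H)$ integrate $\phi$. We call $B$ \emph{integrable} if it is the differential at $e$ of a smooth map $\huaB:H\to G$ with
\begin{equation}\label{RBG}
\huaB(x)\huaB(y)=\huaB\big(x\,\Phi(\huaB(x))y\big),\quad\forall x,y\in H.
\end{equation}
The word ``relative'' is dropped when $\h=\g$ and $\phi=\ad$.
\end{defi}

Fix $(\g,\h,\phi,B)$ and write $u\triangleright v=\phi(Bu)v$. The graph $Gr(B)=\{(Bu,u)\mid u\in\h\}$ is a subalgebra of $\g\ltimes_\phi\h$. We identify it with the Lie algebra $\h_B$, which is the space $\h$ with the bracket
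\[
[u,v]_B=u\triangleright v-v\triangleright u+[u,v].
\]
Denote by $\fr$ and $\fn$ the radical and the nilradical of $\h$, and by $R$ and $N$ the corresponding connected subgroups of $H$. Choose a Levi subalgebra $\fs_0\subseteq\h$. Every derivation of $\h$ maps $\fr$ into $\fn$ \cite[Chapter III]{Jac}, and maps $\fs_0=[\fs_0,\fs_0]$ into $[\h,\h]$. Hence
\begin{equation}\label{hprime}
\h':=[\h,\h]+\mathrm{span}(\h\triangleright\h)\subseteq\fs_0\oplus\fn .
\end{equation}

By a real algebraic group we mean the group of real points of a linear algebraic group over $\R$. It has finitely many components. We use two classical results.

\begin{thm}[\cite{Mos1,Mos2}]\label{mostow}
A real algebraic group $P$ is a semidirect product $P_0\ltimes U$ of a reductive algebraic subgroup $P_0$ and the unipotent radical $U$. Every reductive algebraic subgroup of $P$ is conjugate into $P_0$ by an element of $U$. A reductive real algebraic subgroup of $GL(V)$ is stable under transposition for a suitable inner product on $V$.
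\end{thm}

\begin{thm}[{\cite[Chapter XV]{Hoc}}]\label{maxcpt}
In a Lie group with finitely many components, every compact subgroup lies in a maximal compact subgroup. The maximal compact subgroups are conjugate, and the quotient by one of them is diffeomorphic to a Euclidean space.
\end{thm}

\subsection{Integrability via a determinant}

The group $G\ltimes_\Phi H$, with product $(g_1,h_1)(g_2,h_2)=(g_1g_2,h_1\Phi(g_1)h_2)$, acts on $H$ by
\[
(g,h)\cdot x=h\,\Phi(g)x .
\]
We regard $G$ and $H$ as subgroups, so that $(g,h)=hg$. Let $D\subseteq G\ltimes_\Phi H$ be the connected Lie subgroup with Lie algebra $Gr(B)$. Trivialize $TH$ by right translations. The fundamental vector field of $(Bu,u)$ then has the value
\[
A_x(u)=u+Bu-\Ad_x(Bu)\in\h
\]
at $x\in H$, where the right side is computed in $\g\ltimes_\phi\h$. Define a real analytic function $f$ on $H$ and a linear form $\tau$ on $\h$ by
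\[
f(x)=\det A_x,\qquad \tau(v)=\tr(u\mapsto u\triangleright v).
\]
Then $f(e)=1$ and $df_e=\tau$. The definition of $[\cdot,\cdot]_B$ gives
\begin{equation}\label{tau}
\tau(v)=\tr\phi(Bv)+\tr\ad^{\h}_v-\tr\ad^{\h_B}_v .
\end{equation}
For abelian $\h$, the function $f$ is the relative invariant used by Helmstetter \cite{Hel}.

\begin{lem}\label{relinv}
There is a character $\chi:D\to\R_{>0}$ with differential $\tau$ such that $f(a\cdot x)=\chi(a)f(x)$ for all $a\in D$ and $x\in H$. In particular, $\tau$ vanishes on $[\h_B,\h_B]_B$.
\end{lem}

\begin{proof}
In the right trivialization, the differential of $x\mapsto a\cdot x$ is $\Ad_a|_\h$ at every point. This map carries the fundamental vector field of $\xi\in Gr(B)$ to that of $\Ad_a\xi$. Thus
\[
A_{a\cdot x}\circ\Ad_a|_{Gr(B)}=\Ad_a|_\h\circ A_x .
\]
Take determinants and put $\chi(a)=\det(\Ad_a|_\h)/\det(\Ad_a|_{Gr(B)})$. The differential of $\chi$ is $\tau$ by \eqref{tau}.
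\end{proof}

We will repeatedly use the following observation. If a connected group acts on a manifold, and all orbits in an invariant open subset are open, then these orbits are the connected components of the subset. Since $D\cdot x$ is open exactly when $f(x)\neq0$, the orbit $D\cdot e$ is the component of $e$ in $\{f\neq0\}$.

The next proposition is a form of \cite[Theorem 2.8]{JSZ} and \cite[Theorem 3.1]{DO2}.

\begin{pro}\label{trans}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $B$ is integrable;
\item $D$ acts transitively on $H$;
\item $f$ has no zero.
\end{enumerate}
\end{pro}

\begin{proof}
The description of $D\cdot e$ shows that (b) and (c) are equivalent. A smooth map $\huaB$ satisfies \eqref{RBG} if and only if its graph is a subgroup of $G\ltimes_\Phi H$ \cite{JSZ1}. If $\huaB$ integrates $B$, its graph is connected and has Lie algebra $Gr(B)$. So it equals $D$, and (b) follows.

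If (b) holds, the orbit map $D\to H$, $(g,h)\mapsto h$, is a covering, because the stabilizer of $e$ is discrete. Since $H$ is simply connected, it is a diffeomorphism. Thus $D$ is the graph of a smooth map, which integrates $B$.
\end{proof}

\begin{lem}\label{twist}
Let $\sigma\in\h^*$ vanish on $\h'$, and let $\psi:H\to\R_{>0}$ be the character with differential $\sigma$. Then $F=f/\psi$ satisfies $F(a\cdot x)=\chi'(a)F(x)$, where $\chi'$ is a character of $D$ with differential $\tau-\sigma$. In particular, if $\tau(\h')=0$, then $B$ is integrable.
\end{lem}

\begin{proof}
We have $\sigma\circ\phi(Bu)=0$ for all $u$, so $\psi\circ\Phi(g)=\psi$ whenever $a=(g,h)\in D$. Therefore $\psi(a\cdot x)=\psi(a\cdot e)\psi(x)$, and $a\mapsto\psi(a\cdot e)$ is a character of $D$ with differential $\sigma$. Lemma \ref{relinv} now gives the first assertion.

If $\tau(\h')=0$, take $\sigma=\tau$. Then $F=1$ on the open set $D\cdot e$, hence on $H$ by analyticity. So $f=\psi$ has no zero.
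\end{proof}

\subsection{The obstruction on the nilradical}

The fixed point argument below is familiar from affine actions on vector spaces, see \cite{GH}. For nilpotent $\h$, the conclusion also follows by differentiating the identity in \cite[Theorem A]{DO2}.

\begin{pro}\label{nil}
If $B$ is integrable, then $\tau(\fn)=0$.
\end{pro}

\begin{proof}
The group $N$ is simply connected and nilpotent. Identify it with $\fn$ by the exponential map. Then $\Aut(\fn)\ltimes N$ is a real algebraic group acting algebraically on $N$. For $v\in\fn$, the operator $\ad_v$ maps $\g\ltimes_\phi\h$ into $\fn$, so it is nilpotent. Hence $f|_N$ is a polynomial. It has no zero, by Proposition \ref{trans}.

Let $P\subseteq\Aut(\fn)\ltimes N$ be the stabilizer of the line spanned by $f|_N$. It is a real algebraic group, and
\[
f(\alpha\cdot x)=\lambda(\alpha)f(x),\quad\forall\alpha\in P,\ x\in N,
\]
where $\lambda(\alpha)=f(\alpha\cdot e)$ is an algebraic character. Write $P=P_0\ltimes U$ as in Theorem \ref{mostow}. As $U$ is unipotent, $\lambda(U)=1$.

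Let $P_1$ be the Zariski closure of the image of $P_0$ in $\Aut(\fn)$. It is reductive, and $P_0$ lies in the group $P_1\ltimes N$, whose unipotent radical is $N$. By Theorem \ref{mostow}, $P_0$ is conjugate into $P_1$, which fixes $e$. So $P_0$ fixes a point $x_0\in N$. Since $f(x_0)\neq0$, we get $\lambda(P_0)=1$. Thus $\lambda=1$.

For $v\in\fn$, the element $\exp(Bv,v)\in D$ lies in $G\ltimes_\Phi N$. By Lemma \ref{relinv}, it acts on $N$ as an element of $P$ at which $\lambda$ equals $e^{\tau(v)}$. Therefore $\tau(v)=0$.
\end{proof}

Once this obstruction vanishes, the problem descends to $\fs=\h/\fr$. Write $\bar u$ for the class of $u$ in $\fs$. All derivations of $\fs$ are inner, so there are unique linear maps $B_\pm:\h\to\fs$ such that
\begin{equation}\label{Bpm}
[B_-u,\bar v]=\overline{u\triangleright v},\qquad B_+u=\bar u+B_-u,\quad\forall u,v\in\h.
\end{equation}
Put
\[
\fl=\{(B_+u,B_-u)\mid u\in\h\}\subseteq\fs\oplus\fs .
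\]

Let $S$ be the identity component of $\Aut(\fs)$, and let $S\times S$ act on $S$ by $(s_1,s_2)\cdot y=s_1ys_2^{-1}$. The adjoint action on $\h/\fr$ defines a homomorphism $\pi:G\ltimes_\Phi H\to S$. It identifies $S$ with the quotient of $H/R$ by its center, and
\[
\pi\big((g,h)\cdot x\big)=\pi(hg)\,\pi(x)\,\pi(g)^{-1}.
\]
So $\pi:H\to S$ is equivariant for the homomorphism $D\to S\times S$, $(g,h)\mapsto(\pi(hg),\pi(g))$, whose differential is $(B_+,B_-)$. The image of this homomorphism is a connected Lie subgroup $L$ with Lie algebra $\fl$. The orbit
\[
O=L\cdot e=\pi(D\cdot e)
\]
is open in $S$.

\begin{pro}\label{descent}
Assume that $\tau(\fn)=0$. Then there is a real analytic function $q\geq0$ on $S$ such that $O$ is a connected component of $\{q\neq0\}$ and
\begin{equation}\label{qinv}
q(l\cdot y)=q(l\cdot e)\,q(y),\quad\forall l\in L,\ y\in S.
\end{equation}
Moreover, $B$ is integrable if and only if $O=S$.
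\end{pro}

\begin{proof}
Let $\sigma\in\h^*$ equal $\tau$ on $\fr$ and $0$ on $\fs_0$. It vanishes on $\h'$ by \eqref{hprime}. Take $\psi$, $F$ and $\chi'$ from Lemma \ref{twist}.

The connected subgroup of $D$ with Lie algebra $Gr(B)\cap(\g\ltimes_\phi\fr)$ preserves $R$, and its orbit through $e$ is open in $R$. The character $\chi'$ is trivial on this subgroup. Hence $F|_R=1$ by analyticity. For $a=(g,h)\in D$ and $z\in R$, it follows that
\[
F(hz)=F\big(a\cdot\Phi(g)^{-1}z\big)=\chi'(a)=F(h).
\]
These $h$ fill the open set $D\cdot e$, so $F(hz)=F(h)$ for all $h\in H$. Thus $F$ is a function on $H/R$.

Let $\zeta$ be in the center of $H/R$. This center is discrete, so the connected group $G$ fixes $\zeta$, and $a\cdot\zeta=(a\cdot e)\zeta$ for $a\in D$. Hence $F(y\zeta)=F(y)F(\zeta)$ for $y$ in an open set, and so for all $y\in H/R$. In particular, $F$ restricts to a homomorphism from the center to $\R^\times$.

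Identify $H/R$ with the Levi subgroup $S_0\subseteq H$ corresponding to $\fs_0$. For $x\in S_0$, the value $F(x)=f(x)$ depends only on $\Ad_x\in GL(\g\ltimes_\phi\h)$. The connected linear semisimple group $\Ad(S_0)$ has finite center. So $F$ takes finitely many values on the center of $S_0$, and these values must be $\pm1$. Therefore $F^2=q\circ\pi$ for a real analytic function $q\geq0$ on $S$, and \eqref{qinv} follows from Lemma \ref{twist}.

The set $\{q\neq0\}$ is $L$-invariant and contains $e$. If $q(\pi(x))\neq0$, then $D\cdot x$ is open, and so is $L\cdot\pi(x)$. Hence $O$ is a component of $\{q\neq0\}$. Finally, $f$ has no zero if and only if $q$ has no zero, that is, if and only if $O=S$. Apply Proposition \ref{trans}.
\end{proof}

\subsection{The obstruction on the semisimple quotient}

Let $\kappa$ be the Killing form of $\fs$. Fix a Cartan decomposition $\fs=\fk\oplus\fp$, and let $K\subseteq S$ be the connected subgroup with Lie algebra $\fk$. Recall that $K$ is a maximal compact subgroup, and that $(X,k)\mapsto\exp(X)k$ is a diffeomorphism $\fp\times K\to S$ \cite[Chapter VI]{Kna}. We first compare the open orbit $O$ with the cosets of $K$.

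\begin{pro}\label{meets}
If $\tau(\fn)=0$, then $O$ meets every coset $yK$.
\end{pro}

\begin{proof}
This is clear if $S=K$, so assume that $\fp\neq0$. Take $q$ from Proposition \ref{descent}, and define $w=q^3$ on $O$ and $w=0$ on $S\setminus O$. The function $q$ vanishes on the boundary of $O$, so $q^3$ vanishes there to third order. Hence $w$ is of class $C^2$, and its derivatives of order at most $2$ vanish on $S\setminus O$.

Choose bases $\{X_i\}$ of $\fp$ and $\{Y_j\}$ of $\fk$ that are orthonormal for $\kappa$ and $-\kappa$ respectively, and view them as left invariant vector fields. The Casimir operator
\[
\Omega=\sum_iX_i^2-\sum_jY_j^2
\]
commutes with left and right translations. By \eqref{qinv}, the function $\Omega w/w$ on $O$ is $L$-invariant, so it is a constant $c$. Thus $\Omega w=cw$ on all of $S$.

Now put
\[
W(y)=\int_Kw(yk)\,dk .
\]
This is a nonnegative $C^2$ function on $S/K$, with $W(e)>0$ and $\Omega W=cW$. On right $K$-invariant functions, $\Omega$ reduces to $\sum_iX_i^2$, which is the Laplace-Beltrami operator of the connected Riemannian manifold $S/K$. We have $(\Omega-|c|)W\leq0$. By the strong maximum principle \cite[Theorem 3.5]{GT}, a nonnegative solution of this inequality that vanishes at one point vanishes identically. Hence $W(y)>0$ for every $y$, which means that $yK$ meets $O$.
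\end{proof}

The next proof is in the spirit of the minimal vector method of Kempf and Ness \cite{KN}.

\begin{pro}\label{contains}
If $O$ contains a coset $y_0K$, then $O=S$.
\end{pro}

\begin{proof}
Let $L'$ be the conjugate of $L$ by $(y_0^{-1},e)$, with Lie algebra $\fl'$. Its orbits are the translates by $y_0^{-1}$ of the orbits of $L$. In the right trivialization, the tangent space at $y$ to $L'\cdot y$ is
\[
T_y=\{\xi-\Ad_y\eta\mid(\xi,\eta)\in\fl'\}.
\]
The set $Z=\{y\in S\mid T_y\neq\fs\}$ is closed, $L'$-invariant and disjoint from $K$. It suffices to show that $Z$ is empty, since then all orbits are open and $S$ is a single orbit.

Define a smooth proper function $\rho\geq 0$ on $S$ by $\rho(\exp(X)k)=\kappa(X,X)$. Along a curve $y=\exp(X)k$ we have
\[
\dot yy^{-1}=\sum_{j\geq0}\frac{(\ad_X)^j}{(j+1)!}\dot X+e^{\ad_X}(\dot kk^{-1}).
\]
The vector $X$ is $\kappa$-orthogonal to $\fk$ and to the image of $\ad_X$. Therefore
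\begin{equation}\label{drho}
\dot\rho=2\kappa(X,\dot X)=2\kappa(X,\dot yy^{-1}).
\end{equation}

Suppose that $Z\neq\emptyset$, and let $z=\exp(X)k$ minimize $\rho$ on $Z$. The orbit of $z$ lies in $Z$, so $X$ is orthogonal to $T_z$ by \eqref{drho}. For all $(\xi,\eta)\in\fl'$ we obtain
\[
0=\kappa\big(X,\xi-e^{\ad_X}\Ad_k\eta\big)=\kappa(X,\xi-\Ad_k\eta).
\]
So $X$ is also orthogonal to $T_k=\fs$. Hence $X=0$ and $z\in K$, a contradiction.
\end{proof}

For a subspace $V$ of $\fs$ or of $\fs\oplus\fs$, let $\nu(V)$ be the largest dimension of a subspace of $V$ on which $\kappa$, respectively $\kappa\oplus\kappa$, is negative definite. In particular, $\nu(\fs)=\dim K$.

\begin{defi}\label{defect}
Let $\fm=\{\xi\in\fs\oplus\fs\mid[\xi,\fl]\subseteq\fl\}$ be the normalizer of $\fl$, and let $\Delta\subseteq\fs\oplus\fs$ be the diagonal. The \emph{defect} of $B$ is the integer
\[
\delta(B)=\nu(\fs)+\nu(\fm\cap\Delta)-\nu(\fm).
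\]
\end{defi}

\begin{lem}\label{signature}
Let $P\subseteq\Aut(\fs)\times\Aut(\fs)$ be a real algebraic subgroup, or an open subgroup of one. Then the maximal compact subgroups of $P$ have dimension $\nu(\mathrm{Lie}\,P)$.
\end{lem}

\begin{proof}
Both numbers depend only on the identity component, so we may assume that $P$ is algebraic. The form $\kappa\oplus\kappa$ on $\mathrm{Lie}\,P$ is the trace form of the $P$-module $V=\fs\oplus\fs$. Write $P=P_0\ltimes U$ as in Theorem \ref{mostow}. The Lie algebra of $U$ acts by zero on the composition factors of $V$, so it lies in the kernel of this form.

Choose an inner product on $V$ for which $P_0$ is stable under transposition. The polar decomposition gives $P_0\cong C\times\fp_0$, where $C$ is the group of orthogonal elements of $P_0$ and $\fp_0$ is the space of symmetric elements of $\mathrm{Lie}\,P_0$. Thus $P/C$ is a Euclidean space and $C$ is maximal compact in $P$. The trace form is negative definite on $\mathrm{Lie}\,C$ and positive definite on $\fp_0$, and these two spaces are orthogonal. Hence $\nu(\mathrm{Lie}\,P)=\dim C$.
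\end{proof}

\begin{pro}\label{count}
Assume that $\tau(\fn)=0$. Then $\delta(B)\geq0$, with equality if and only if $O=S$.
\end{pro}

\begin{proof}
The normalizer of $\fl$ in $\Aut(\fs)\times\Aut(\fs)$ is a real algebraic group with Lie algebra $\fm$. Let $M\subseteq S\times S$ be its identity component. The stabilizer $M_e$ of $e\in S$ is the intersection of $M$ with the diagonal. It is an open subgroup of a real algebraic group with Lie algebra $\fm\cap\Delta$. So Theorem \ref{maxcpt} and Lemma \ref{signature} apply to $M$ and $M_e$.

The group $M$ contains $L$ as a normal subgroup, so it preserves the union of the open $L$-orbits. Being connected, it preserves the component $O$ of this union. Thus $O=M\cdot e$.

Let $C$ be a maximal compact subgroup of $M$. It lies in a conjugate of $K\times K$. Since the Cartan decomposition was arbitrary, we may choose it so that $C\subseteq y_0Ky_0^{-1}\times K$ for some $y_0\in S$. Then $C$ preserves $y_0K$. By Proposition \ref{meets}, there is a point $y\in O\cap y_0K$. Its stabilizer $C_y$ in $C$ is a compact subgroup of a conjugate of $M_e$. Hence
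\[
\nu(\fs)=\dim y_0K\geq\dim C\cdot y=\dim C-\dim C_y\geq\nu(\fm)-\nu(\fm\cap\Delta).
\]
This proves that $\delta(B)\geq0$. If $\delta(B)=0$, the compact orbit $C\cdot y$ is open in the connected manifold $y_0K$. So $y_0K=C\cdot y\subseteq O$, and $O=S$ by Proposition \ref{contains}.

Conversely, suppose that $O=S$, so that $S=M/M_e$. Choose a maximal compact subgroup $C_0$ of $M_e$ and a maximal compact subgroup $C_1\supseteq C_0$ of $M$. By Theorem \ref{maxcpt}, the bundle $M/C_0\to M/M_e$ has contractible fiber, and the bundle $M/C_0\to M/C_1$ has contractible base and fiber $C_1/C_0$. So $C_1/C_0$ is homotopy equivalent to $S$, and hence to $K$. Homotopy equivalent closed manifolds have the same dimension, as one sees from homology with $\mathbb Z/2$ coefficients. Therefore $\nu(\fm)-\nu(\fm\cap\Delta)=\nu(\fs)$.
\end{proof}

\subsection{Integrability via traces and signatures}

\begin{thm}\label{main}
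A relative Rota-Baxter Lie algebra $(\g,\h,\phi,B)$ is integrable if and only if
\begin{enumerate}[\rm(i)]
\item $\tr\big(u\mapsto\phi(Bu)v\big)=0$ for every $v$ in the nilradical of $\h$;
\item $\delta(B)=0$, that is, $\nu(\fm)=\nu(\fm\cap\Delta)+\nu(\fs)$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (i) is necessary by Proposition \ref{nil}. If it holds, then by Propositions \ref{descent} and \ref{count}, $B$ is integrable if and only if $O=S$, if and only if $\delta(B)=0$.
\end{proof}

\begin{rmk}\label{variant}
The proof uses only two properties of $\fm$: it is the Lie algebra of a real algebraic subgroup of $\Aut(\fs)\times\Aut(\fs)$, and it contains $\fl$ as an ideal. Any such subalgebra may be used in (ii). If $\fl$ is algebraic, one may use $\fl$ itself.
\end{rmk}

In the following cases the criterion involves traces only.

\begin{cor}\label{traces}
Let $(\g,\h,\phi,B)$ be a relative Rota-Baxter Lie algebra.
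\begin{enumerate}[\rm(a)]
\item If $\h/\fr$ is compact or zero, then $B$ is integrable if and only if $\tau(\fn)=0$.
\item If $\h$ is solvable, or if $\g,\h,\phi,B$ are complex, then $B$ is integrable if and only if
\[
\tau([u,v])=\tau(u\triangleright v)=0,\quad\forall u,v\in\h .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(a) Here $\nu=\dim$. By \eqref{Bpm} we have $\fl+\Delta=\fs\oplus\fs$, hence $\fm+\Delta=\fs\oplus\fs$. So $\delta(B)=0$.

(b) The condition is sufficient by Lemma \ref{twist}. Let $B$ be integrable. By \eqref{hprime} and Proposition \ref{nil}, it remains to show that $\tau(\fs_0)=0$ in the complex case, where we take $\fs_0$ to be complex. We have $f=|f_\CC|^2$, where $f_\CC(x)$ is the complex determinant of $A_x$. If $v\in\fs_0$ is nilpotent, then $t\mapsto f_\CC(\exp tv)$ is a polynomial without zeros in $\CC$. So it is constant, and $\tau(v)=0$. The nilpotent elements span $\fs_0$.
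\end{proof}

It is asked in \cite[Remark 2.25]{JSZ} whether invertible relative Rota-Baxter operators are always integrable. Parts (a) and (b) below give the answer. Part (c) contains Rathee's result on the Heisenberg Lie algebra, quoted in \cite[Section 4]{JSZ}.

\begin{cor}\label{invertible}
\begin{enumerate}[\rm(a)]
\item Every invertible Rota-Baxter operator $B:\g\to\g$ is integrable.
\item An invertible relative Rota-Baxter operator need not be integrable.
\item If all eigenvalues of all $\ad_x$, $x\in\g$, lie in $i\R$, for instance if $\g$ is nilpotent, then every Rota-Baxter operator on $\g$ is integrable.
\end{enumerate}
\end{cor}

\begin{proof}
(a) For the adjoint action, $\h'=[\g,\g]$, and this space contains $[\g_B,\g_B]_B$. As $B:\g_B\to\g$ is a Lie algebra isomorphism, the two spaces have the same dimension, so they coincide. Now apply Lemmas \ref{relinv} and \ref{twist}.

(b) Take $\g=\h=\R$, $\phi(x)u=xu$ and $B=\Id$, which is the standard incomplete pre-Lie algebra. Here $\fn=\h$ and $\tau(1)=1$.

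(c) The map $u\mapsto(u+Bu,Bu)$ embeds $\g_B$ in $\g\oplus\g$. So the three real operators in \eqref{tau} have all their eigenvalues in $i\R$, and $\tau=0$. Apply Lemma \ref{twist}.
\end{proof}

\section{Matched pairs, Poisson-Lie groups and post-Lie algebras}

In this section, we translate Theorem \ref{main} into criteria for other globalization problems.

\subsection{Matched pairs and Poisson-Lie groups}

A matched pair of Lie algebras amounts to a Lie algebra $\fd$ that is the vector space direct sum of two subalgebras $\fa$ and $\fb$. Let $G_\fa,G_\fb,G_\fd$ be the simply connected groups. The pair is \emph{integrable} if it comes from a matched pair of the groups $G_\fa$ and $G_\fb$ \cite[Definition 2.14]{JSZ}. Equivalently, the multiplication map $G_\fa\times G_\fb\to G_\fd$ is a diffeomorphism.

Let $\fs$ be the quotient of $\fd$ by its radical, and let $\tilde\fa$ and $\tilde\fb$ be the normalizers in $\fs$ of the images of $\fa$ and $\fb$. Write $\pr_\fb$ for the projection of $\fd$ onto $\fb$ along $\fa$.

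\begin{thm}\label{matched}
The matched pair $\fd=\fa\oplus\fb$ is integrable if and only if
\begin{enumerate}[\rm(i)]
\item $\tr(\ad_v\circ\pr_\fb)=0$ for every $v$ in the nilradical of $\fd$;
\item $\nu(\tilde\fa)+\nu(\tilde\fb)=\nu(\tilde\fa\cap\tilde\fb)+\nu(\fs)$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $B=-\pr_\fb$ is a Rota-Baxter operator on $\fd$, and $\{(u+Bu,Bu)\mid u\in\fd\}=\fa\times\fb$. For the adjoint action, $(g,h)\cdot x=(hg)xg^{-1}$ with products taken in $G_\fd$. So $D$ has the same orbits as $G_\fa\times G_\fb$ acting on $G_\fd$ by left and right multiplication. The orbit map $(a,b)\mapsto ab^{-1}$ is a covering of its open image. Thus it is a diffeomorphism onto $G_\fd$ if and only if it is surjective. By Proposition \ref{trans}, the matched pair is integrable if and only if $B$ is.

For this operator, $\tau(v)=\tr(\ad_v\circ\pr_\fb)$ and $\fm=\tilde\fa\times\tilde\fb$. Moreover, $\fm\cap\Delta$ is the diagonal copy of $\tilde\fa\cap\tilde\fb$. Apply Theorem \ref{main}.
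\end{proof}

A Poisson-Lie group $G$ is \emph{complete} if its dressing vector fields are complete. For simply connected $G$, Lu \cite{Lu} proved that this holds if and only if the multiplication map from $G\times G^*$ to the double is a diffeomorphism, where the dual $G^*$ and the double are taken simply connected.

\begin{cor}
Let $G$ be a simply connected Poisson-Lie group with Drinfeld double $\fd=\g\oplus\g^*$. Then $G$ is complete if and only if $\tr\ad^{\g}_x=\tr\ad^{\g^*}_\xi$ for every $x+\xi$ in the nilradical of $\fd$, and condition {\rm(ii)} of Theorem \ref{matched} holds for $\fa=\g$ and $\fb=\g^*$.
\end{cor}

\begin{proof}
The restriction of $\pr_{\g^*}\circ\ad_{x+\xi}$ to $\g^*$ is $\ad^*_x+\ad^{\g^*}_\xi$. Its trace is $\tr\ad^{\g^*}_\xi-\tr\ad^\g_x$. Combine Theorem \ref{matched} with Lu's result.
\end{proof}

Now let $r=\sum_ix_i\otimes y_i$ define a factorizable Lie bialgebra structure on $\g$. Put
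\[
r_+(\xi)=\sum_i\xi(x_i)y_i,\qquad r_-(\xi)=-\sum_i\xi(y_i)x_i,\qquad I=r_+-r_- .
\]
Then $(u,v)=\langle I^{-1}u,v\rangle$ is a nondegenerate invariant symmetric form on $\g$. Let $R_\pm:G^*\to G$ integrate $r_\pm$. The simply connected Poisson-Lie group $G$ is \emph{factorizable} if $a\mapsto R_+(a)R_-(a)^{-1}$ is a diffeomorphism. By \cite[Theorem 3.5]{JSZ}, this is equivalent to the integrability of the Rota-Baxter operator $B=r_-\circ I^{-1}$.

\begin{cor}
Put $c_r=\sum_i[x_i,y_i]$. Then $G$ is factorizable if and only if $c_r$ is orthogonal to the nilradical of $\g$ and $\delta(r_-\circ I^{-1})=0$. If $\g$ is solvable, then $G$ is factorizable if and only if $c_r$ is central.
\end{cor}

\begin{proof}
We have $Bu=-\sum_i(u,y_i)x_i$, so $\tau(v)=-\sum_i([x_i,v],y_i)=(v,c_r)$. The orthogonal complement of $[\g,\g]$ is the center. Apply Theorem \ref{main} and Corollary \ref{traces}(b).
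\end{proof}

\subsection{Complete post-Lie algebra structures}

Let $\fe$ and $\h$ be Lie algebras on the same vector space. A \emph{post-Lie algebra structure} on $(\fe,\h)$ is a bilinear product $\triangleright$ such that $\phi(u)v=u\triangleright v$ defines a homomorphism $\phi:\fe\to\Der(\h)$ and
\[
[u,v]_\fe=u\triangleright v-v\triangleright u+[u,v]_\h .
\]
In other words, $(\fe,\h,\phi,\Id)$ is a relative Rota-Baxter Lie algebra. The simply connected group $E$ of $\fe$ covers $D$, and so acts on $H$. The structure is \emph{complete} if this action is simply transitive \cite[Definition 2.3]{DO2}. The next theorem answers the main question of \cite[Section 2]{DO2}.

\begin{thm}\label{postlie}
A post-Lie algebra structure on $(\fe,\h)$ is complete if and only if the right multiplication by every element of the nilradical of $\h$ has trace zero and $\delta(\Id)=0$. If $\h$ is solvable, the trace condition alone is necessary and sufficient.
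\end{thm}

\begin{proof}
The stabilizer of $e$ in $E$ is discrete and $H$ is simply connected, so a transitive action is simply transitive. By Proposition \ref{trans}, completeness is equivalent to the integrability of $\Id$. Apply Theorem \ref{main} and Corollary \ref{traces}(a).
\end{proof}

Burde, Dekimpe and Monadjem \cite[Section 1]{BDM} conjectured that a complex pair $(\fe,\h)$ has no post-Lie algebra structure when $\fe$ is perfect but not semisimple and $\h$ is nilpotent, simple or semisimple. This follows from the next result, which needs only the elementary part of Section 2.

\begin{thm}
If $\fe$ is perfect, then every post-Lie algebra structure on $(\fe,\h)$ is complete. If a complex pair $(\fe,\h)$ with $\fe$ perfect admits such a structure, then $\fe$ and $\h$ have isomorphic Levi subalgebras. In particular, the above conjecture holds.
\end{thm}

\begin{proof}
Since $\h_{\Id}=\fe$ is perfect, $\tau=0$ by Lemma \ref{relinv}. So $\Id$ is integrable by Lemma \ref{twist}, and the structure is complete. In particular, $E$ is diffeomorphic to $H$.

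A simply connected complex Lie group is homotopy equivalent to the simply connected compact real form of its Levi subgroup. By Scheerer's theorem \cite{Sch}, homotopy equivalent simply connected compact Lie groups are isomorphic. Thus the Levi subalgebras of $\fe$ and $\h$ are isomorphic. If $\h$ is nilpotent, then $\fe$ is solvable and perfect, hence zero. If $\h$ is semisimple, then a Levi subalgebra of $\fe$ has dimension $\dim\h=\dim\fe$, so $\fe$ is semisimple.
\end{proof}

\section{Examples}

The first two examples show that neither condition in Theorem \ref{main} implies the other. The third is an integrable case to which the compactness assumption of \cite{Maj} and the trace condition of Lemma \ref{twist} do not apply.

\begin{ex}
Let $\g$ have a basis $e_1,e_2$ with $[e_1,e_2]=2e_2$, and let $B$ be a Rota-Baxter operator with $Be_j=b_{1j}e_1+b_{2j}e_2$. Here $\fs=0$, $\fn=\R e_2$ and $e_j\triangleright e_2=2b_{1j}e_2$. So $\tau(e_2)=2b_{12}$, and $B$ is integrable if and only if $b_{12}=0$. This recovers the classification obtained case by case in \cite[Example 4.3]{JSZ}.
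\end{ex}

\begin{ex}\label{exsl2}
Let $\fd=\mathfrak{sl}(2,\R)$, let $\fb$ be the upper triangular subalgebra, and let
\[
\fa_t=\R x_t,\qquad x_t=\begin{pmatrix}0&t\\1&0\end{pmatrix},\quad t\in\R .
\]
Then $\fd=\fa_t\oplus\fb$, and we denote the operator $-\pr_\fb$ by $B_t$. The nilradical is zero and $\nu(\fd)=1$. The Killing form is positive semidefinite on $\tilde\fb=\fb$, so $\delta(B_t)=1-\nu(\tilde\fa_t)$. Since $\kappa(x_t,x_t)=8t$, we obtain the following table.
\[
\begin{array}{|c|c|c|c|}
\hline
 & t<0 & t=0 & t>0\\ \hline
\tilde\fa_t & \fa_t & \text{lower triangular} & \fa_t\\ \hline
\delta(B_t) & 0 & 1 & 1\\ \hline
\text{integrable} & \text{Yes} & \text{No} & \text{No}\\ \hline
\end{array}
\]
Conjugation by $\mathrm{diag}(1,i)$ preserves $\fb\otimes\CC$ and sends $x_t$ to $ix_{-t}$. So $B_1$ and $B_{-1}$ have isomorphic complexifications, although only $B_{-1}$ is integrable. This contrasts with the nilpotent case \cite[Theorem 4.1]{DO2}. The table also shows that the integrable operators on $\mathfrak{sl}(2,\R)$ do not form a closed set, so they cannot be characterized by polynomial identities.
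\end{ex}

\begin{ex}
Let $n\geq2$. View $\CC^{n,1}$ as $\R^{2n,2}$, and let $\fd=\mathfrak{so}(2n,2)$. Let $\fa\cong\mathfrak{so}(2n,1)$ be the stabilizer of a vector of negative norm. Let $\mathfrak t$ be the $2n$-dimensional solvable factor of an Iwasawa decomposition of $\mathfrak{su}(n,1)$, and put $\fb=i\R\,\Id\oplus\mathfrak t$.

The group $\exp\mathfrak t$ acts simply transitively on the negative complex lines, so $\fa\cap\fb=0$. Counting dimensions gives $\fd=\fa\oplus\fb$. Both subalgebras are algebraic, so by Remark \ref{variant} we need not pass to normalizers. Since
\[
\nu(\fa)+\nu(\fb)=\dim\mathfrak{so}(2n)+1=\nu(\fd),
\]
the matched pair and the operator $-\pr_\fb$ are integrable. Neither $G_\fa$ nor $G_\fb$ is compact. Also, $\tau$ does not vanish on $[\fd,\fd]=\fd$, because $\fb$ is not unimodular.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BGN} C. Bai, L. Guo and X. Ni, Nonabelian generalized Lax pairs, the classical Yang-Baxter equation and PostLie algebras, \emph{Comm. Math. Phys.} 297 (2010), 553--596.

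\bibitem{BGW} C. Bai, L. Guo and C. Wang, Rota-Baxter operators on algebraic groups: algebraization, cocycles, and moduli, arXiv:2611.39114.

\bibitem{BDM} D. Burde, K. Dekimpe and M. Monadjem, Post-Lie algebra structures for perfect Lie algebras, arXiv:2311.08985.

\bibitem{BDV} D. Burde, K. Dekimpe and K. Vercammen, Affine actions on Lie groups and post-Lie algebra structures, \emph{Linear Algebra Appl.} 437 (2012), 1250--1263.

\bibitem{DO1} J. Der\'e and M. Origlia, On post-Lie algebras structures coming from simply transitive NIL-affine actions, arXiv:2401.02503.

\bibitem{DO2} J. Der\'e and M. Origlia, Complete post-Lie algebra structures for general $c$-step nilpotent Lie algebras, arXiv:2612.06089.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GH} W. M. Goldman and M. W. Hirsch, Affine manifolds and orbits of algebraic groups, \emph{Trans. Amer. Math. Soc.} 295 (1986), 175--198.

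\bibitem{GLS} L. Guo, H. Lang and Y. Sheng, Integration and geometrization of Rota-Baxter Lie algebras, \emph{Adv. Math.} 387 (2021), 107834.

\bibitem{Hel} J. Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a gauche, \emph{Ann. Inst. Fourier} 29 (1979), 17--35.

\bibitem{Hoc} G. Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, 1965.

\bibitem{Jac} N. Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem{JSZ1} J. Jiang, Y. Sheng and C. Zhu, Lie theory and cohomology of relative Rota-Baxter operators, \emph{J. Lond. Math. Soc.} 109 (2024), e12863.

\bibitem{JSZ} J. Jiang, Y. Sheng and C. Zhu, On the integration of relative Rota-Baxter Lie algebras, arXiv:2410.23547.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, in \emph{Algebraic Geometry}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Kna} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

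\bibitem{Lu} J.-H. Lu, \emph{Multiplicative and Affine Poisson Structures on Lie Groups}, Ph.D. thesis, University of California, Berkeley, 1990.

\bibitem{Maj} S. Majid, Matched pairs of Lie groups associated to solutions of the Yang-Baxter equations, \emph{Pacific J. Math.} 141 (1990), 311--332.

\bibitem{Mos1} G. D. Mostow, Self-adjoint groups, \emph{Ann. of Math.} 62 (1955), 44--55.

\bibitem{Mos2} G. D. Mostow, Fully reducible subgroups of algebraic groups, \emph{Amer. J. Math.} 78 (1956), 200--221.

\bibitem{Oni} A. L. Onishchik, Decompositions of reductive Lie groups, \emph{Math. USSR-Sb.} 9 (1969), 515--554.

\bibitem{Sch} H. Scheerer, Homotopie\"aquivalente kompakte Liesche Gruppen, \emph{Topology} 7 (1968), 227--232.

\bibitem{Seg} D. Segal, The structure of complete left-symmetric algebras, \emph{Math. Ann.} 293 (1992), 569--578.

\bibitem{STS} M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, \emph{Funct. Anal. Appl.} 17 (1983), 259--272.

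\end{thebibliography}

\end{document}
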